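\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bH}{\mathbf H}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Hopf algebras on hypergraph polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curien, Delcroix-Oger and Obradovi\'c built tridendriform algebras on the faces of families of hypergraph polytopes (nestohedra), and asked when these are Hopf algebras. We give a complete answer for strict families, over any field. A graded Hopf structure exists if and only if the tridendriform algebra is free, and this happens if and only if the hypergraphs avoid a configuration that we call a zigzag. In particular, friezohedra span a free and cofree Hopf algebra, although the coproduct of permutohedra does not restrict to them. We also show that, in characteristic zero, semi-strict and anti-strict families give no further tridendriform bialgebras, and we extend the freeness theorem to a large class of generalized permutohedra.
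\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Permutations and planar binary trees span two of the basic Hopf algebras of combinatorics \cite{MR,LR98}. These objects are the vertices of permutohedra and associahedra, and both Hopf algebras extend to all faces \cite{Ch,LR04,BR}. There the product splits into three operations $\prec$, $\cdot$, $\succ$, each compatible with the coproduct, and one speaks of tridendriform bialgebras. Both algebras are moreover \emph{free} as tridendriform algebras. For associahedra this is due to Loday and Ronco \cite{LR04}. For permutohedra, Foissy proved dendriform freeness on the vertices \cite{F07}, and Burgunder, Curien and Ronco proved tridendriform freeness on all faces \cite{BCR}; see also \cite{V}.

The product has since been carried to many other polytopes. Ronco defined it on graph associahedra \cite{R12}. Curien, Delcroix-Oger and Obradovi\'c defined it, together with its splitting, on strict and semi-strict families of hypergraph polytopes \cite{CDO}, and recently on anti-strict ones \cite{CDO2}. They ask in \cite[\S5]{CDO} for conditions under which such a family is a Hopf algebra. The general constructions of Reading \cite{Re} and of Barnard and McConville \cite{BM} proceed by restricting the coproduct of permutations. This already fails for friezohedra, the main new example of \cite{CDO} (Example~\ref{ex:frieze}). The freeness proofs of \cite{F07,BCR} start from a coproduct, so they do not apply either.

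We give a necessary and sufficient condition (Theorem~\ref{thm:main}). For a strict family, the existence of a graded Hopf structure, the existence of a tridendriform bialgebra structure, associative freeness and tridendriform freeness are all equivalent. They hold exactly when the family has no \emph{zigzag}. The shortest kind of zigzag is a set that is disconnected in the hypergraph attached to an interval, but becomes connected when the interval is extended to the left, and also when it is extended to the right. Longer zigzags are chains of disconnected sets with connected consecutive unions. They recall the overlaps in the Sardinas--Patterson test for codes \cite{SP}.

We thus reverse the usual order of argument, and obtain the coproduct from freeness. The proof has two ingredients. First, tridendriform freeness follows from the freeness of a single associative algebra, the double. Second, the faces of a hypergraph polytope span the subspace of a shuffle algebra cut out by the Lie elements with disconnected support. This description lets us read a zigzag off a minimal relation.

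In \S\ref{sec:pro} we introduce the double and use it on permutohedra. In \S\ref{sec:hyp} we recall hypergraph polytopes and expand their faces into words. The main theorem is stated and proved in \S\ref{sec:main}. That section ends with two extensions, to non-strict families and to generalized permutohedra.

\section{Prologue}\label{sec:pro}

Fix a field $\K$ and $q\in\K$. We write $(a,b]=\{a+1,\dots,b\}$ and $[n]=(0,n]$. All algebras are graded and connected, and ``free'' means free on homogeneous generators. In a free algebra, any graded complement of the decomposable elements is a space of free generators.

A \emph{$q$-tridendriform algebra} $\A$ has three operations such that, for ${*}={\prec}+{\succ}+q\,{\cdot}$,
\begin{gather*}
(a\prec b)\prec c=a\prec(b*c),\qquad (a\succ b)\prec c=a\succ(b\prec c),\\
(a*b)\succ c=a\succ(b\succ c),\qquad (a\cdot b)\cdot c=a\cdot(b\cdot c),\\
(a\succ b)\cdot c=a\succ(b\cdot c),\quad (a\prec b)\cdot c=a\cdot(b\succ c),\quad (a\cdot b)\prec c=a\cdot(b\prec c).
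\end{gather*}
Then $\A^+=\K1\oplus\A$ is an associative algebra for $*$. We put $a\prec1=a=1\succ a$ and $1\prec a=a\succ1=a\cdot1=1\cdot a=0$. A \emph{$q$-tridendriform bialgebra} has in addition a coassociative counital coproduct on $\A^+$ such that
\[
\Delta(a\circ b)=\sum (a_{(1)}*b_{(1)})\otimes(a_{(2)}\circ b_{(2)})\qquad(\circ\in\{\prec,\cdot,\succ\}),
\]
where $(a*b)\otimes(1\circ1)$ means $(a\circ b)\otimes1$. In the graded case $\A^+$ is then a Hopf algebra. We use three known facts \cite{LR04,R02,BR}; see also \cite[\S2]{BCR}.
\begin{enumerate}
\item[(F1)] If $\A$ is free on a space $V$, then it has a basis of decorated Schr\"oder trees. Equivalently, the map $\bigoplus_{k\ge1}\A^+\otimes(V\otimes\A^+)^{\otimes k}\to\A$ given by
\begin{equation}\label{eq:trees}
a_0\otimes v_1\otimes a_1\otimes\dots\otimes v_k\otimes a_k\mapsto(a_0\succ v_1\prec a_1)\cdot(v_2\prec a_2)\cdots(v_k\prec a_k)
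\end{equation}
is bijective.
\item[(F2)] If $\A$ is free on $V$, then it has a unique $q$-tridendriform bialgebra structure in which $V$ is primitive.
\item[(F3)] A graded $q$-tridendriform bialgebra is generated by its primitive elements under the three operations, and is cofree as a graded coalgebra.
\end{enumerate}

The \emph{double} of $\A$ is $E(\A)=\A^+\oplus\dot\A$, where $\dot\A=\{\dot a\mid a\in\A\}$ is a second copy of $\A$, with the product
\[
ab=a*b,\qquad a\dot b=(a\succ b)^{\displaystyle\cdot},\qquad \dot ab=(a\prec b)^{\displaystyle\cdot},\qquad\dot a\dot b=(a\cdot b)^{\displaystyle\cdot}.
\]
This semidirect product is classical (see e.g.\ \cite{BGN}). The seven equations express its associativity on the seven kinds of triples that have a dotted entry.

\begin{lemma}\label{lem:double}
If $E(\A)$ is a free associative algebra, then so is $\A^+$, and $\A$ is a free $q$-tridendriform algebra.
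\end{lemma}
\begin{proof}
Choose in $\A$ graded complements $G$ of $\A*\A$ and $V$ of $\A\prec\A+\A\cdot\A+\A\succ\A$. Then $G\oplus\dot V$ is a complement of the decomposables of $E(\A)$, so it generates freely. The words in $G$ span $\A^+$, which is therefore free, and the remaining words span $\dot\A$. This says that \eqref{eq:trees} is bijective for $\A$. By (F1) and induction on the degree, the natural map from the free $q$-tridendriform algebra on $V$ to $\A$ is bijective.
\end{proof}

We now turn to permutohedra. A \emph{letter} is a finite non-empty set of positive integers. Let $U$ be the free associative algebra on the letters, with the pairing for which the words are orthonormal. Let $W\subseteq U$ be spanned by the words whose letters are pairwise disjoint. The \emph{support} of such a word is the union of its letters. We write $W(S)$ for the span of the words of support $S$, and $W_{ab}=\bigoplus_{S\subseteq(a,b]}W(S)$. For $u\in U$, define $\partial_u:W\to W$ by $\pair v{\partial_uf}=\pair{uv}f$.

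For words with disjoint supports, with the empty word as unit, set
\[
Xf\prec Yg=X(f*Yg),\quad Xf\succ Yg=Y(Xf*g),\quad Xf\cdot Yg=(X\cup Y)(f*g).
\]
The product $*$ is commutative and associative. It is the transpose of the algebra morphism $\Delta_q:U\to U\otimes U$ given by
\[
\Delta_qX=X\otimes1+1\otimes X+q\sum_{X=Y\sqcup Z}Y\otimes Z .
\]
We multiply $f\in W_{0m}$ and $g\in W_{0n}$ after shifting $g$ by $m$. This makes $\bigoplus_{n\geq1}W([n])$ the $q$-tridendriform algebra of permutohedra. Its double is the external direct sum $\bigoplus_{n\ge0}W_{0n}$ with the product $*$, through
\begin{equation}\label{eq:ident}
f\mapsto f,\qquad (Xf)^{\displaystyle\cdot}\mapsto f.
\end{equation}

For $0<c<n$ and a word $u$ supported in $(c,n]$, define $\rho_u:W_{0n}\to W_{0c}$ by $\pair v{\rho_uf}=\pair{uv}f$ for $v\in W_{0c}$. The next argument is in the spirit of Cohn's transductions \cite{Co}.

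\begin{lemma}\label{lem:trans}
Let $E=\bigoplus_nE_n$, with $E_n\subseteq W_{0n}$, be a subalgebra such that $\rho_u(E_n)\subseteq E_c$ for all $c,n,u$ as above. Then $E$ is free.
\end{lemma}
\begin{proof}
Let $Q_n$ be a complement of the decomposables in $E_n$, and let $\mu$ denote multiplication. If $E$ is not free, then $\sum_{0<d<n}\mu(f_d)=0$ for some $f_d\in Q_d\otimes E_{n-d}$, not all zero. Let $c$ be the largest index with $f_c\neq0$. Pairing the right factor of $f_c$ with a suitable word $u$ gives $0\ne z\in Q_c$. Then $\rho_u\mu(f_c)=z$, while $\rho_u\mu(f_d)\in Q_d*E_{c-d}$ for $d<c$. So $z$ is decomposable, a contradiction.
\end{proof}

Taking $E_n=W_{0n}$ and applying Lemma~\ref{lem:double}, we recover the freeness theorem of \cite{BCR} without using a coproduct.

\section{Hypergraph polytopes}\label{sec:hyp}

A \emph{hypergraph} $\bH$ on a finite set $H$ is a set of non-empty subsets of $H$, called hyperedges, which includes the singletons. A non-empty $S\subseteq H$ is \emph{connected} if it has no partition into two non-empty parts such that each hyperedge inside $S$ lies in one part. The union of two connected sets that meet is connected, so every set splits into \emph{components}. A \emph{construct} of a connected set $S$ is a tree $X(C_1,\dots,C_p)$, where $\emptyset\ne X\subseteq S$ and the $C_i$ are constructs of the components of $S\setminus X$. When $H$ is connected, its constructs index the faces of a polytope, the \emph{hypergraph polytope} or \emph{nestohedron} of $\bH$ \cite{DP,P}.

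We recall the product of \cite[\S4.3]{CDO}. A \emph{strict team} consists of a connected hypergraph $\bH$ and of connected hypergraphs $\bH_i$ $(i\in I)$ whose vertex sets partition $H$, such that the connected sets of each $\bH_i$ are connected in $\bH$. Let $C_i$ be a construct of $\bH_i$, with root $X_i$. For $\emptyset\ne J\subseteq I$, put $X_J=\bigcup_{j\in J}X_j$ and delete the roots $X_j$ for $j\in J$. The trees that remain are distributed among the components of $H\setminus X_J$, where they form smaller strict teams. Multiply them within each component and graft the results on $X_J$. This defines $*_J$, and the product is ${*}=\sum_Jq^{|J|-1}*_J$. For two factors, ${\prec}=*_{\{1\}}$, ${\succ}=*_{\{2\}}$ and ${\cdot}=*_{\{1,2\}}$.

A Hopf algebra needs an everywhere defined product, so we work with the following families. Let $\Omega$ be a set of \emph{colours}, each with a positive integer width. The width $|\omega|$ of a string $\omega$ of colours is the sum of their widths. A \emph{family} assigns to each non-empty string $\omega$ a connected hypergraph $\bH_\omega$ on $[|\omega|]$. It is \emph{strict} if $\bH_\omega$ and the shift of $\bH_{\omega'}$ always form a strict team in $\bH_{\omega\omega'}$. The constructs of all the $\bH_\omega$ then span a $q$-tridendriform algebra $\A$, graded by width \cite[\S4.3]{CDO}. The reader may keep in mind the case of one colour of width $1$, in which a family is just a sequence $(\bH_n)_{n\ge1}$.

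We expand constructs into words by
\[
[X(C_1,\dots,C_p)]=X\,([C_1]*\dots*[C_p]).
\]
If $S$ has components $K_1,\dots,K_p$, let $E_\bH(S)\subseteq W(S)$ be spanned by the products $[C_1]*\dots*[C_p]$, where $C_i$ is a construct of $K_i$. Thus $E_\bH(\emptyset)=\K$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
E_\bH(S)&=E_\bH(K_1)*\dots*E_\bH(K_p),\\
E_\bH(S)&=\textstyle\bigoplus_{\emptyset\ne X\subseteq S}X\,E_\bH(S\setminus X)\qquad\text{if $S$ is connected.}
\end{aligned}
\end{equation}
Put $E_\bH=\bigoplus_SE_\bH(S)$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item The spanning set of $E_\bH(S)$ above is a basis.
\item On strict teams, $C\mapsto[C]$ respects $*$, $\prec$, $\cdot$ and $\succ$.
\item $E_\bH$ is closed under products of elements with disjoint supports, and under all $\partial_u$. If the connected sets of $\mathbf G$ are connected in $\bH$, then $E_{\mathbf G}\subseteq E_\bH$.
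\end{enumerate}
\end{lemma}
\begin{proof}
If $u,f\in W(K)$ and $u',f'\in W(K')$ with $K\cap K'=\emptyset$, then
\begin{equation}\label{eq:split}
\pair{uu'}{f*f'}=\pair uf\pair{u'}{f'}.
\end{equation}
So $*$ is injective on $W(K)\otimes W(K')$, and (1) follows by induction. Iterated $*$-products in $W$ satisfy
\[
\prod_{i\in I}X_if_i=\sum_{\emptyset\ne J\subseteq I}q^{|J|-1}X_J\Big(\prod_{j\in J}f_j*\prod_{i\notin J}X_if_i\Big).
\]
This is the recursion defining the product of constructs, whence (2). The statements on products and on $\mathbf G$ follow from (2), applied in each component of the total support. Finally, if $f_i\in E_\bH(K_i)$ and $X\subseteq S$, then $\partial_X(f_1*\dots*f_p)$ is a power of $q$ times the product of the $\partial_{X\cap K_i}f_i$, where $\partial_\emptyset=\mathrm{id}$. This lies in $E_\bH$ by \eqref{eq:rec}.
\end{proof}

For a strict family, \eqref{eq:ident} and \eqref{eq:rec} now identify the double of $\A$ with
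\[
E=\bigoplus_\omega E_\omega,\qquad E_\omega=E_{\bH_\omega},
\]
where the empty string contributes $\K$. The subalgebra $\A^+$ is the part of full support.

\begin{example}\label{ex:frieze}
Paths give associahedra and complete graphs give permutohedra. The compact \emph{friezohedra} come from the graphs on $[n]$ in which $i\neq j$ are adjacent when $|i-j|\le2$. For $n=5$, the chain $2(4(1(5(3))))$ is a construct, and it expands into the single word $24153$. Cutting off the last letter and standardizing gives $2314$. But for $n=4$ the words $2314$ and $2341$ always occur with the same coefficient, since $\{1,4\}$ is disconnected. So the coproduct of permutohedra does not restrict to friezohedra.
\end{example}

The next lemma removes the parameter $q$. It uses a variant of Hoffman's isomorphism \cite{H} that needs no denominators.

\begin{lemma}\label{lem:q}
Up to graded isomorphism, the associative algebras $E$ and $\A^+$ do not depend on $q$.
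\end{lemma}
\begin{proof}
Define an algebra automorphism $\psi$ of $U$ by $\psi(X)=\sum q^{r-1}X_1\cdots X_r$, summed over the set partitions of $X$, with blocks listed by increasing minima. Sublists of such a list are again increasing, so $\Delta_0\psi=(\psi\otimes\psi)\Delta_q$. Hence the transpose $\varphi$ of $\psi$ is bijective on each $W(S)$, commutes with shifts, and carries the product with parameter $0$ to the product with parameter $q$.

We show $\varphi(E^0_\bH(S))\subseteq E^q_\bH(S)$ by induction on $|S|$, using \eqref{eq:rec}. If $S$ is disconnected, this follows from multiplicativity. If $S$ is connected, it follows from $\partial_X\varphi=\varphi\,\partial_{\psi(X)}$ and Lemma~\ref{lem:words}(3). The two spaces have the same dimension, so equality holds.
\end{proof}

\section{Hopf structures}\label{sec:main}

We state the criterion in \S\ref{ss:zig}. After describing $E_\bH$ by linear equations in \S\ref{ss:lie}, we decide when $E$ is free in \S\ref{ss:rel}, and show in \S\ref{ss:obs} that a relation rules out every graded coproduct. Consequences and extensions follow in \S\ref{ss:res} and \S\ref{ss:ext}.

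\subsection{Zigzags}\label{ss:zig}

Fix a strict family and a string $\omega$ of width $n$. The \emph{cuts} of $\omega$ are the widths of its prefixes, including $0$ and $n$. Two cuts $a<b$ delimit a factor of $\omega$, whose hypergraph we translate to $(a,b]$. We write $\B_{ab}$ for the set of connected subsets of this hypergraph, and $E_{ab}\subseteq W_{ab}$ for its space $E_\bH$. We put $E_{aa}=\K$. Strictness says that $\B_{ab}$ grows with the interval.

A \emph{zigzag of length} $k\ge1$ in $\omega$ consists of cuts
\[
0=c_{-1}<c_0<\dots<c_k<c_{k+1}=n
\]
and non-empty sets $s_i\subseteq(c_{i-1},c_i]$, for $1\le i\le k$, such that, with $s_0=s_{k+1}=\emptyset$,
\[
s_i\notin\B_{c_{i-1}c_i}\quad(1\le i\le k),\qquad s_i\cup s_{i+1}\in\B_{c_{i-1}c_{i+1}}\quad(0\le i\le k).
\]

\begin{theorem}\label{thm:main}
For any field, any $q$ and any strict family, the following are equivalent.
\begin{enumerate}
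\item No string has a zigzag.
\item $\A$ is a free $q$-tridendriform algebra.
\item $\A$ has a graded coproduct making it a $q$-tridendriform bialgebra.
\item $\A^+$ is a free associative algebra.
\item $\A^+$ has a graded coproduct making it a Hopf algebra.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:bad}
Let $\bH_n$ be the path for $n\le3$ and the complete graph for $n\geq4$. This family is strict. The set $\{2,4\}$ lies in $\B_{04}$ and in $\B_{15}$, but not in $\B_{14}$. So these graph associahedra have no graded Hopf structure for the shuffle product.
\end{example}

\begin{example}\label{ex:long}
The length of zigzags cannot be bounded in (1). Take colours $\gamma_0,\dots,\gamma_{k+1}$ of width $3$, so that a string is divided into blocks of three vertices. Call the first two vertices of a block its pair. As hyperedges, take the singletons, the unions of one or more consecutive blocks, and
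\begin{itemize}
\item the union of the two pairs in each occurrence of $\gamma_i\gamma_{i+1}$, for $1\le i<k$;
\item the pair of $\gamma_1$ in each occurrence of $\gamma_0\gamma_1$;
\item the pair of $\gamma_k$ in each occurrence of $\gamma_k\gamma_{k+1}$.
\end{itemize}
The pairs of $\gamma_1,\dots,\gamma_k$ form a zigzag in $\gamma_0\cdots\gamma_{k+1}$. A non-singleton hyperedge that meets a block contains its pair, so a pair is never needed to connect a larger set. Going from left to right, it follows that the sets of any zigzag are the pairs of consecutive blocks $\gamma_1,\gamma_2,\dots$, and that the last block is $\gamma_k$.
\end{example}

By Lemma~\ref{lem:q}, we may \emph{take $q=0$} when studying the associative algebras $E$ and $\A^+$. We do so until the proof of Theorem~\ref{thm:main}. Then $*$ is the ordinary shuffle product, and all our spaces are graded by the set of letters that occur. ``Homogeneous'' will refer to this grading.

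\subsection{Constructs and Lie elements}\label{ss:lie}

A \emph{Lie element} is a linear combination of iterated commutators in $U$ of a fixed non-empty set of pairwise disjoint letters, each used once. Its support is the union of these letters. A single letter is a Lie element. Lie elements are primitive for $\Delta_0$, hence orthogonal to all shuffles of two non-empty words, as in Ree's theorem \cite{Ree}.

\begin{proposition}\label{prop:lie}
Let $S\subseteq H$ and $f\in W(S)$. Then $f\in E_\bH(S)$ if and only if $\pair{u\xi}f=0$ for every word $u$ and every Lie element $\xi$ whose support is disconnected in $\bH$.
\end{proposition}
\begin{proof}
If $f\in E_\bH$, then $\partial_uf\in E_\bH$. By \eqref{eq:rec}, its component on a disconnected support is a sum of non-trivial shuffles. So $\pair\xi{\partial_uf}=0$.

We prove the converse by induction on $|S|$. For a non-empty word $u$, the element $\partial_uf$ satisfies the same condition, so it lies in $E_\bH$. If $S$ is empty or connected, we conclude by \eqref{eq:rec}. Otherwise write $S=K\sqcup K'$, where $K$ is a component. Let $p$ be either a letter meeting both $K$ and $K'$, or a commutator $[X,Y]$ with $X\subseteq K$ and $Y\subseteq K'$. We claim that $\pair{upv}f=0$ for all words $u,v$.

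We may assume $upv\in W(S)$. If $u$ is non-empty, then $\partial_uf$ is a sum of shuffles of an element supported in $K$ with an element supported in $K'$, and such shuffles are orthogonal to $pv$. If $u$ is empty and $v=Y_1\cdots Y_r$, consider the Lie element $[\cdots[p,Y_1],\dots,Y_r]$. It has the disconnected support $S$, and it equals $pv$ plus terms $\pm u'pv'$ with $u'$ non-empty. This proves the claim.

So a word has coefficient zero in $f$ unless it is a shuffle of words $w\in W(K)$ and $w'\in W(K')$, and then its coefficient is $\pair{ww'}f=\pair{w'w}f$. Thus $f$ is the image under $*$ of the tensor $t=\sum\pair{ww'}f\,w\otimes w'$. The contractions of $t$ with $w$ and with $w'$ are $\partial_wf\in E_\bH(K')$ and $\partial_{w'}f\in E_\bH(K)$. Hence $t\in E_\bH(K)\otimes E_\bH(K')$.
\end{proof}

Let $\zeta$ be a Lie element with support $Z$. Define $\sigma_\zeta:W\to W$ by
\[
\pair{uZv}{\sigma_\zeta f}=\pair{u\zeta v}f,
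\]
and $\pair w{\sigma_\zeta f}=0$ if $Z$ is not a letter of $w$. The \emph{reductions} of support $Z$ are the operators $\partial_\zeta$, and the operators $\sigma_\zeta$ for which $\zeta$ involves at least two letters. They have the following properties.
\begin{itemize}
\item They are derivations of $*$, because $\zeta$ and $Z$ are primitive.
\item They preserve each $E_\bH$. For $\sigma_\zeta$ this follows from Proposition~\ref{prop:lie}, since substituting $\zeta$ for $Z$ in a Lie element gives a Lie element with the same support.
\item They vanish on $W(S)$ unless $Z\subseteq S$.
\item They send homogeneous elements to homogeneous elements with fewer letters.
\end{itemize}

\subsection{Relations in the double}\label{ss:rel}

For each non-empty string $\omega$, choose a homogeneous complement $Q_\omega$ of the decomposables in $E_\omega$. We write $Q_{ab}\subseteq E_{ab}$ for the translated complements of the factors of $\omega$. The multiplication
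\[
\mu:\bigoplus_{0\le d<n}E_{0d}\otimes Q_{dn}\longrightarrow E_{0n},
\]
where $d$ ranges over the cuts, is onto. The algebra $E$ is free exactly when $\mu$ is injective for every $\omega$.

\begin{proposition}\label{prop:zigrel}
If some string has a zigzag, then $E$ is not free.
\end{proposition}
\begin{proof}
Take a zigzag of least length among all strings. Then
\begin{equation}\label{eq:short}
s_j\notin\B_{c_0c_j}\qquad(1\le j\le k).
\end{equation}
For $j=1$ this is part of the definition. For $j>1$, a failure would make $s_j,\dots,s_k$ a shorter zigzag in the factor $(c_0,n]$.

Let $r_i=\min s_i$, and let $y_i$ be the sum of all words of support $s_i$, in singleton letters, that begin with $r_i$. Put
\[
L_0=1,\quad L_j=L_{j-1}\succ y_j,\qquad R_{k+1}=1,\quad R_j=y_j\prec R_{j+1}.
\]
Taking unions of overlapping connected sets gives $s_1\cup\dots\cup s_j\in\B_{0c_j}$. Now $L_j$ is the letter $r_j$ followed by the shuffle of $L_{j-1}$ with the other singletons of $s_j$. So $L_j\in E_{0c_j}$, by \eqref{eq:rec} and Lemma~\ref{lem:words}(3). Likewise $R_{j+1}\in E_{c_jn}$. Set $t_j=L_{j-1}\succ y_j\prec R_{j+1}$ and $t_0=t_{k+1}=0$. Then $L_j*R_{j+1}=t_j+t_{j+1}$, which gives the familiar dendriform identity (compare \cite{R02})
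\[
\sum_{j=0}^k(-1)^jL_j*R_{j+1}=0 .
\]
Thus $R_1$ lies both in $E_{0c_0}*E_{c_0n}$ and in $\sum_{j\ge1}E_{0c_j}*E_{c_jn}$. If $E$ were free, each of these spaces would be spanned by monomials in the generators, and we would get
\[
R_1\in\sum_{j\ge1}E_{0c_0}*E_{c_0c_j}*E_{c_jn}.
\]
Let $\xi_i=[\cdots[r_i,x],\dots,x']$ be a left-normed commutator of the elements of $s_i$. Exactly one of its words begins with $r_i$, with coefficient $1$. So $\pair{\xi_1\cdots\xi_k}{R_1}=1$. But $\xi_1\cdots\xi_j$ is orthogonal to $E_{c_0c_j}$, by \eqref{eq:short} and Proposition~\ref{prop:lie}. By \eqref{eq:split}, $\xi_1\cdots\xi_k$ is then orthogonal to the last displayed sum, a contradiction.
\end{proof}

For the rest of this subsection, suppose that $E$ is not free. Choose $\omega$ of least width $n$ for which $\mu$ is not injective. In the kernel, choose a non-zero homogeneous element $f=(f_d)$ with the fewest letters. We call $f$ a \emph{minimal relation}. Note that $f_0=0$, since $Q_{0n}$ contains no non-zero decomposable element. For a cut $c<n$, put
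\[
M_c=\bigoplus_{c\le d<n,\ d>0}W_{cd}\otimes Q_{dn},\qquad N_c=\bigoplus_{c\le d<n,\ d>0}E_{cd}\otimes Q_{dn}\subseteq M_c .
\]
By the choice of $n$, the map $\mu:N_c\to E_{cn}$ is bijective for $c>0$. We let a reduction $D$ act on $M_c$ by
\[
D(w\otimes z)=Dw\otimes z+\sum_i(w*a_i)\otimes z_i\qquad(w\in W_{cd},\ z\in Q_{dn}),
\]
where $\sum a_i\otimes z_i\in N_d$ is the preimage of $Dz$ under $\mu$. This action commutes with $\mu$ and preserves $N_c$. By minimality, $Df=0$ for every reduction $D$.

For $c>0$, call $g\in M_c$ \emph{critical} if $g_c\ne0$, $\mu(g)=0$, and $Dg=0$ for every reduction $D$.

\begin{lemma}\label{lem:start}
Let $c_0$ be the least cut with $f_{c_0}\ne0$. The support of $f$ is a non-empty subset of $(c_0,n]$. Hence $f_{c_0}=1\otimes z$ with $0\ne z\in Q_{c_0n}$, and $f$ is critical in $M_{c_0}$.
\end{lemma}
\begin{proof}
If the support meets $(0,c_0]$, then $(\partial_X\otimes\mathrm{id})f_{c_0}\ne0$ for some letter $X\subseteq(0,c_0]$. This is the component of $\partial_Xf$ at $c_0$, a contradiction. The support is non-empty because the part of $E$ with empty support is the free algebra on the colours.
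\end{proof}

Below, pairings with a tensor are taken on its left factor.

\begin{lemma}\label{lem:step}
Let $g\in M_c$ be critical. There exist a cut $e$ with $c<e<n$, and a Lie element $\xi$ of support $s\subseteq(c,e]$, such that:
\begin{enumerate}
\item[(a)] $s\notin\B_{ce}$ and $\pair\xi{g_e}\ne0$;
\item[(b)] if the support of a reduction $D$ meets $(c,e]$, then $(D\otimes\mathrm{id})g_d\in E_{cd}\otimes Q_{dn}$ for all $d\ge e$;
\item[(c)] if $s\notin\B_{cn}$, then the element $g'\in M_e$ defined by $\pair v{g'_d}=\pair{v\xi}{g_d}$, for $v\in W_{ed}$, is critical.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mu$ is injective on $N_c$, we have $g\notin N_c$. Let $e$ be the least cut with $g_e\notin E_{ce}\otimes Q_{en}$. Then $e>c$, as $W_{cc}=E_{cc}$. Write $g=g_-+g_+$, separating the components $d<e$ from the components $d\ge e$. Since $g_-\in N_c$, every reduction $D$ satisfies
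\begin{equation}\label{eq:plus}
Dg_+=-Dg_-\in N_c,\qquad\text{and also}\qquad\mu(g_+)=-\mu(g_-)\in E_{cn}.
\end{equation}
If the support of $D$ meets $(c,e]$, then $D$ kills the right factors of $g_+$. This gives (b).

By Proposition~\ref{prop:lie}, $\pair{u\xi}{g_e}\ne0$ for some word $u$ and some Lie element $\xi$ whose support $s\subseteq(c,e]$ is not in $\B_{ce}$. If $u=Xu'$, then $\pair{u'\xi}{(\partial_X\otimes\mathrm{id})g_e}\ne0$, which contradicts (b) and the same proposition. So $u$ is empty, proving (a).

For (c), define $\tau:W_{cn}\to W_{en}$ by $\pair v{\tau w}=\pair{v\xi}w$ for $v\in W_{en}$. This map commutes with the reductions supported in $(e,n]$, and $\tau(w*a)=\tau(w)*a$ for $a\in W_{en}$. If $s\notin\B_{cn}$, it kills $E_{cn}$, and hence every $E_{cd}$. Now $g'=(\tau\otimes\mathrm{id})g_+$. Applying $\tau$ to \eqref{eq:plus} gives $\mu(g')=0$, and $Dg'=0$ for all $D$ supported in $(e,n]$. The other reductions kill $M_e$. Finally, $g'_e\ne0$ by (a).
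\end{proof}

\begin{proposition}\label{prop:relzig}
If $E$ is not free, then some string has a zigzag.
\end{proposition}
\begin{proof}
Start from $g^0=f\in M_{c_0}$. Apply Lemma~\ref{lem:step} to $g^{i-1}\in M_{c_{i-1}}$ to obtain a cut $c_i$ and a Lie element $\xi_i$ of support $s_i\notin\B_{c_{i-1}c_i}$. If $s_i\notin\B_{c_{i-1}n}$, continue with the critical element $g^i$ given by (c). The cuts increase and stay below $n$, so the process stops at some $k$ with $s_k\in\B_{c_{k-1}n}$.

Since $f_{c_1}\in E_{0c_1}\otimes Q_{c_1n}$ and $\pair{\xi_1}{f_{c_1}}\ne0$, we have $s_1\in\B_{0c_1}$. Let $j$ be the largest index with $s_j\in\B_{0c_j}$. We claim that $s_j,\dots,s_k$, with the cuts $0<c_{j-1}<\dots<c_k<n$, form a zigzag. It remains to show that $Z=s_i\cup s_{i+1}$ lies in $\B_{c_{i-1}c_{i+1}}$ for $j\le i<k$.

Let $h$ be the component of $g^{i-1}$ at $c_{i+1}$, and let $\zeta=[\xi_{i+1},\xi_i]$. By (a) for $g^i$,
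\[
0\ne\pair{\xi_{i+1}\xi_i}h=\pair{\xi_{i+1}}{(\partial_{\xi_i}\otimes\mathrm{id})h}+\pair Z{(\sigma_\zeta\otimes\mathrm{id})h}.
\]
By (b) for $g^{i-1}$, both tensors on the right have their left factors in $E_{c_{i-1}c_{i+1}}$. The choice of $j$ gives $s_{i+1}\notin\B_{0c_{i+1}}\supseteq\B_{c_{i-1}c_{i+1}}$, so the first term vanishes by Proposition~\ref{prop:lie}. The second term is therefore non-zero. The same proposition, applied to the letter $Z$, gives $Z\in\B_{c_{i-1}c_{i+1}}$.
\end{proof}

\subsection{The obstruction to a coproduct}\label{ss:obs}

The characters of a Hopf algebra form a group, so infinitesimal deformations can be moved from one character to another. We show that a minimal relation makes this impossible.

\begin{proposition}\label{prop:obs}
If $\A^+$ has a graded Hopf algebra structure, then $E$ is free.
\end{proposition}
\begin{proof}
Suppose not. Let $f$ be a minimal relation, of width $n$ and support $S$, with $f_{c_0}=1\otimes z$ as in Lemma~\ref{lem:start}.

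\emph{Step 1: a deformed character below width $n$.} In widths less than $n$, $E$ agrees with the free algebra on $\bigoplus Q_\omega$. Choose homogeneous bases of the $Q_\omega$ that include $z$ and, for each colour $\gamma$, the empty word $1_\gamma\in E_\gamma$. Send each $1_\gamma$ to $1$, send $z$ to $\varepsilon$, and send the other generators to $0$. This defines a linear map
\[
\theta:E_{<n}\to\K[\varepsilon]/(\varepsilon^2),
\]
which is multiplicative on products of width less than $n$. Modulo $\varepsilon$, it is the character $\chi$ of $E$ that takes the coefficient of the empty word.

Put $\hat\theta(\sum a\otimes b)=\sum\theta(a)\theta(b)$ on $\bigoplus_{0<d<n}E_{0d}\otimes E_{dn}$. This map is invariant under the \emph{moves} $(a*a')\otimes b\leftrightarrow a\otimes(a'*b)$. A monomial of non-empty support contributes to $\hat\theta$ only if it consists of one $z$ and some generators $1_\gamma$. Its support is then a translate of $S$, and equals $S$ only when $z$ occupies $(c_0,n]$. Hence $\hat\theta(f)=\varepsilon$.

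\emph{Step 2: transfer to $\A^+$.} For a finite set $T$, let $m_T$ be the shuffle of its singletons, and let $u_T$ be the word listing them in increasing order. Define
\[
\iota:E\to\A^+,\quad\iota(y)=y*m_{\bar y},\qquad\qquad\kappa:\A^+\to E,\quad\kappa(a)=\sum_T\partial_{u_T}a .
\]
Here $\bar y$ is the complement of the support of the homogeneous element $y$, and both maps keep the string unchanged. By Lemma~\ref{lem:words}(3) and the Leibniz rule, they are algebra morphisms. Expanding gives
\[
(\kappa\iota\otimes\kappa\iota)f=\sum_{T\subseteq S}\ \sum_{T'\subseteq[n]\setminus S}m_{T'}*\partial_{u_T}f,
\]
where each element of $T$ or $T'$ acts on the tensor factor on its own side of the cut. These operations respect the moves. If $T\ne\emptyset$, then $\partial_{u_T}f$ is zero up to moves, since reductions kill $f$. If $T=\emptyset$ and $T'\ne\emptyset$, then the support $S\cup T'$ is not a translate of $S$. Therefore
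\begin{equation}\label{eq:eps}
\hat\theta\big((\kappa\iota\otimes\kappa\iota)f\big)=\hat\theta(f)=\varepsilon .
\end{equation}

\emph{Step 3: extension.} Let $\star$ denote convolution on $\A^+$. The character $\chi\kappa$ is invertible for $\star$. Since the coproduct is graded and the target is commutative, $\lambda=(\theta\kappa)\star(\chi\kappa)^{-1}$ is defined and multiplicative below width $n$. It is congruent to the counit modulo $\varepsilon$, so it sends elements of positive width into $\K\varepsilon$. Its extension by zero in widths at least $n$ is therefore an algebra morphism on all of $\A^+$. So $\Theta=\lambda\star(\chi\kappa)$ is an algebra morphism extending $\theta\kappa$. The left side of \eqref{eq:eps} then equals $\Theta(\iota\mu(f))=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be arbitrary again. By Lemma~\ref{lem:q} and Propositions~\ref{prop:zigrel} and~\ref{prop:relzig}, condition (1) is equivalent to the freeness of $E$. This implies (2) and (4) by Lemma~\ref{lem:double}. Next, (2) implies (3) by (F2), and (3) implies (5). Also (4) implies (5), by declaring the generators primitive. Finally, (5) implies that $E$ is free, by Lemma~\ref{lem:q} and Proposition~\ref{prop:obs}.
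\end{proof}

\subsection{Uniqueness and restrictohedra}\label{ss:res}

\begin{corollary}\label{cor:struct}
Consider a strict family without zigzags.
\begin{enumerate}
\item Any two graded $q$-tridendriform bialgebra structures on $\A$ are conjugate by an automorphism of $\A$. The resulting Hopf algebra is free and cofree.
\item The vertices of the polytopes span a free dendriform algebra, for the operations $\prec$ and $\succ$ at $q=0$.
\item Suppose that there are finitely many strings of each width, and let $F(t)$ count faces by width. Then the tridendriform generators are counted by
\[
\frac{F(t)}{(1+F(t))(1+2F(t))}.
\]
In characteristic zero, the Hopf algebra of {\rm(1)} is then self-dual, and is determined up to isomorphism by $F(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (F3), each bialgebra structure has a graded complement of the tridendriform decomposables that consists of primitive elements. Such a complement generates freely, so (1) follows from (F2) and (F3).

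For (2), choose the generators among the constructs. At $q=0$, the operations $\prec$ and $\succ$ add the dimensions of faces, while $\cdot$ adds one more. So the part of dimension zero has as a basis the binary trees decorated by generators of dimension zero. This is the free dendriform algebra on them.

By \eqref{eq:trees}, the series $V$ of the generators satisfies $F=\sum_{k\ge1}(1+F)^{k+1}V^k$, which gives the formula. The last claim is Foissy's theorem \cite{F12}: in characteristic zero, a free and cofree connected graded Hopf algebra with finite-dimensional components is self-dual and determined by its Hilbert series.
\end{proof}

The restrictohedra of \cite[\S4.2]{CDO} come from the restrictions of one fixed hypergraph. In such a family, whether a set is connected does not depend on the surrounding interval. The first set of a zigzag therefore cannot exist.

\begin{corollary}\label{cor:res}
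Suppose that the hypergraph of every factor of a string $\omega$ is the corresponding restriction of $\bH_\omega$. Then $\A$ is a free $q$-tridendriform algebra and a $q$-tridendriform bialgebra.
\end{corollary}

\begin{example}
This applies to the restrictions to $[n]$ of any translation-invariant hypergraph on $\mathbb Z$ whose intervals are connected, such as the graphs $\mathbf\Gamma^k$ of \cite{CDO}. The compact friezohedra have $1,3,13,69,427,\dots$ faces, hence $1,0,2,12,92,\dots$ free generators. To include the non-compact friezohedra, take one colour of each width $m$, standing for the set $\{0,2,\dots,2m-2\}$. Place consecutive colours at distance one, and relabel the vertices in increasing order.
\end{example}

\subsection{Extending the framework}\label{ss:ext}

For $q=-1$, there are tridendriform algebras on two other kinds of families. In the \emph{semi-strict} setting of \cite[\S4.5]{CDO}, the recursion of \S\ref{sec:hyp} is modified: a subtree that does not fit into one component is dissolved into singletons. In the \emph{anti-strict} setting of \cite{CDO2}, every non-empty trace of a connected set of $\bH_{\omega\omega'}$ on either factor is connected in that factor. In both settings, every term of $C\succ C'$ has the root of $C'$, and on strict teams the operations are those of \S\ref{sec:hyp}.

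\begin{theorem}\label{thm:nonstrict}
Let $\K$ have characteristic zero, and let $\A$ be the $(-1)$-tridendriform algebra of a semi-strict or anti-strict family. Then $\A$ has a graded tridendriform bialgebra structure if and only if the family is strict and has no zigzag.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that a bialgebra structure forces strictness. For $0\ne a\in\A$, let $\bar a\in\A^{\otimes p}$ be its last non-zero iterated reduced coproduct, with $\bar a=a$ if $a$ is primitive. Define $\bar b\in\A^{\otimes r}$ likewise for $b\neq0$. By the compatibility rule, the iterated reduced coproduct of $a\succ b$ in $\A^{\otimes(p+r)}$ is the sum of the shuffles of $\bar a$ and $\bar b$ that end with the last factor of $\bar b$. This is non-zero, since shuffle algebras are domains in characteristic zero. So $a\succ b\ne0$, and symmetrically $b\prec a\neq0$.

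Suppose that $I$ is connected in $\bH_\omega$ but not in $\bH_{\omega\omega'}$; the case of the right factor is symmetric. Let $m=|\omega|$, and let $T$ be the one-node construct of $\bH_{\omega'}$. We show that $a\mapsto a\succ T$ is not injective, which is the desired contradiction.

In the semi-strict case, take two distinct constructs $C,C'$ of $\bH_\omega$ with root $[m]\setminus I$, or any two if $I=[m]$. They exist since $|I|\ge2$. Their parts on $I$ are dissolved during the computation, so $C\succ T=C'\succ T$.

In the anti-strict case, the connected subsets of $[m]$ in $\bH_{\omega\omega'}$ form a proper subset of those in $\bH_\omega$. The corresponding normal fan is strictly coarser. Hence $\bH_{\omega\omega'}$ has fewer constructs with root $T$ than $\bH_\omega$ has constructs.
\end{proof}

Finally, freeness is not specific to nestohedra, nor to simple polytopes. A \emph{generalized permutohedron} is a polytope $P\subseteq\mathbb R^I$ whose normal fan coarsens the braid fan. We use the following standard facts \cite{AA}. For $I=S\sqcup T$, the face maximizing $\sum_{i\in T}x_i$ is the product of a polytope in $\mathbb R^T$ and a generalized permutohedron $P^S\subseteq\mathbb R^S$. A linear form whose coefficients on $T$ exceed those on $S$ selects the product of the faces that it selects in these two factors. Moreover $(P^S)^{S'}=P^{S'}$ for $S'\subseteq S$.

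Take $q=1$. Identify a word $X_1\cdots X_r$ with the indicator function of the cone on which the coordinates are constant on each $X_i$ and decrease strictly from $X_1$ to $X_r$ (compare \cite{MNT}). Then $*$ is the product of functions in separate sets of variables. It splits into $\prec$, $\cdot$, $\succ$ according to how the maxima of the two sets of variables compare.

\begin{theorem}\label{thm:gp}
Let $P_n\subseteq\mathbb R^n$, for $n\ge1$, be generalized permutohedra such that:
\begin{enumerate}
\item the normal fan of $P_{m+n}$ refines those of $P_m\times P_n$ and of the standard simplex;
\item $P_{n+1}^{[n]}$ and $P_n$ have the same normal fan.
\end{enumerate}
Then the indicator functions of the relatively open normal cones of the $P_n$ span a free tridendriform algebra, which is therefore a tridendriform bialgebra.
\end{theorem}
\begin{proof}
By (1), their span $\A$ is closed under the three operations. Let $E_n(S)\subseteq W(S)$ be the space of functions that are constant on the open normal cones of $P_n^S$. Since the fan of $P_n$ refines that of the simplex, two linear forms select the same face of $P_n$ exactly when their largest coefficients occupy the same set $X$ and they select the same face of $P_n^{[n]\setminus X}$. So $\A_n=\bigoplus_XX\,E_n([n]\setminus X)$. By \eqref{eq:ident}, the double of $\A$ is $\bigoplus_{n,S}E_n(S)$.

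For a word $u$ supported in $(c,n]$, the product rule for faces shows that $\rho_u$ maps $E_n(S)$ into $E_n(S\cap[c])$. By (2), this space is $E_c(S\cap[c])$. We conclude by Lemmas~\ref{lem:trans} and~\ref{lem:double}, and by (F2).
\end{proof}

The hypotheses are stable under Minkowski sums. They hold, for instance, for the sum of the associahedron and its opposite. They also hold for the sum of the simplices $\operatorname{conv}\{e_i\mid i\in J\}$ over the sets $J\subseteq[n]$ of any translation-invariant collection that contains the intervals.

\section{Open questions}

\noindent$\bullet$ Our coproduct is unique up to isomorphism, but its formula depends on a choice of generators. Can it be given non-negative structure constants on the faces of friezohedra?

\smallskip\noindent$\bullet$ Theorem~\ref{thm:gp} gives only a sufficient condition. What replaces zigzags for generalized permutohedra?

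\smallskip\noindent$\bullet$ Which non-strict families have a Hopf structure for $*$ alone, with no compatibility with the splitting?

\section*{Bestiary of examples}

\begin{center}
\begin{tabular}{lll}
Family & Tridendriform bialgebra? & Reference\\\hline
associahedra, permutohedra & yes & \cite{LR04,BR}\\
friezohedra, graphs $\mathbf\Gamma^k$ & yes & Corollary~\ref{cor:res}\\
associahedron plus its opposite & yes & Theorem~\ref{thm:gp}\\
Examples~\ref{ex:bad} and~\ref{ex:long} & no, nor graded Hopf & Theorem~\ref{thm:main}\\
simplices, hypercubes, erosohedra & no (characteristic $0$) & Theorem~\ref{thm:nonstrict}\\
cyclohedra & no (characteristic $0$) & Theorem~\ref{thm:nonstrict}
\end{tabular}
\end{center}

\section*{Glossary}

A \emph{string} of colours names a polytope of the family, and its \emph{cuts} are the places where it factors. The \emph{double} is spanned by the constructs and by the forests obtained by deleting their roots. A \emph{reduction} is a derivation that deletes or merges letters. A \emph{zigzag} is a chain of disconnected sets with connected consecutive unions, whose two ends become connected when their intervals are extended outwards.

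\end{document}
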